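\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Ps}{\mathrm{P}_{\mathrm{s}}}
\newcommand{\bPs}{\bar{\mathrm{P}}_{\mathrm{s}}}
\newcommand{\Pc}{\mathrm{P}_{\mathrm{c}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Rcr}{R_{\mathrm{cr}}}

\begin{document}
\title{Exact Order of the Error Probability for Source and Channel Coding on Arbitrary Ergodic Markov Chains}
\author{Claude}
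\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hayashi and Watanabe derived finite-length bounds for source coding with side-information and for conditional additive channels when the source or the noise is a Markov chain. Their results require the side-information to be non-hidden, and their error exponent requires a stronger symmetry. We remove both assumptions and sharpen the conclusions. For every irreducible aperiodic finite chain, we give computable finite-length bounds and determine the optimal coding length up to $O(1)$. When the varentropy rate is positive, we determine the optimal error probability up to a constant factor, uniformly from the conditional entropy rate to any rate below the critical rate. We also find the order of the probability of correct decoding below the entropy rate, and of the error probability of two-universal hashing at all rates above it. The main tool is a spectral gap for a tilted filter that needs no positivity or contraction hypothesis.
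\end{abstract}

\section{Introduction}

Finite-length analysis asks how small the error probability can be at a given block length. We treat this question for source coding with side-information when $Z_i=(X_i,Y_i)$ is a finite Markov chain, and for channel coding when such a chain is the conditional additive noise. Our starting point is the work of Hayashi and Watanabe \cite{HW}.

\subsection{Two Criteria and Two Assumptions}

In \cite{HW}, a finite-length bound is judged by its computational cost and by its asymptotic optimality. Both criteria are met there under one of the following assumptions.
\begin{itemize}
\item \emph{Assumption 1 (non-hidden).} The law of $Y_{i+1}$ given $(X_i,Y_i)$ does not depend on $X_i$.
\item \emph{Assumption 2 (strongly non-hidden).} In addition, changing $X_i$ only permutes the law of $X_{i+1}$ given $(X_i,Y_i,Y_{i+1})$.
\end{itemize}
The first yields the second order rate and the moderate deviation exponent. The second yields the error exponent up to the critical rate. Both fail already for a binary Markov chain observed through a binary symmetric channel (BSC). In general $Y$ is a hidden Markov process, and the relevant R\'enyi entropy is governed by products of matrices.

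\subsection{Main Contribution for Source Coding}

We assume only that the chain is irreducible and aperiodic. We construct a convex function $\Lambda$ such that $H=\Lambda'(0)$ and $V=\Lambda''(0)$ are the conditional entropy and varentropy rates. We also define $\kappa\in\{0,1\}$ by a finite test on the transition matrix.

Suppose that $V>0$, and let $\Ps(M)$ be the optimal error probability for block length $n$ and message size $M=e^{nR}$. Our main result, Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:intro}
\Ps(M)\asymp\frac{n^{-\kappa\rho/2}}{1+\rho\sqrt n}\,e^{-n[\rho R-\Lambda(\rho)]},\qquad R=\Lambda'(\rho),
\end{equation}
uniformly for $0\le\rho\le1-\delta$, for any $\delta>0$. The value $\rho=1$ corresponds to the critical rate. Because the estimate is uniform, it covers the large and moderate deviation regimes together. For a fixed error probability $\varepsilon$, Theorem~\ref{thm:third} gives the optimal coding length
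\[
nH+\sqrt{nV}\,\Phi^{-1}(1-\varepsilon)-\tfrac{\kappa}{2}\log n+O(1).
\]
We also give finite-length bounds with explicit constants. They involve only $\Lambda$, which can be computed to accuracy $1/m$ with polynomially many operations in $m$.

\subsection{Main Contribution for Channel Coding}

The same results hold for every conditional additive channel with Markov noise (Theorem~\ref{thm:channel}). Table~\ref{tab} compares our results with those of \cite{HW} for both problems.

\begin{table}[htbp]
\centering
\caption{Comparison of results. Error probabilities refer to rates short of the critical rate.}\label{tab}
\begin{tabular}{|l|l|l|}\hline
 & Hayashi and Watanabe \cite{HW} & This paper (neither assumption)\\ \hline
Computable bounds & Ass.~1 or Ass.~2 & Theorems \ref{thm:direct} and \ref{thm:converse}\\ \hline
Coding length & up to $o(\sqrt n)$, Ass.~1 & up to $O(1)$\\ \hline
Moderate deviation & exponent, Ass.~1 & up to a constant factor\\ \hline
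Large deviation & exponent, Ass.~2 & up to a constant factor\\ \hline
\end{tabular}
\end{table}

\subsection{Related Works}

For memoryless sources, third order terms were obtained in \cite{KV,CEK,GK}, and expansions of bounds to constant order in \cite{Hay}. For memoryless symmetric channels, Altu\u{g} and Wagner \cite{AW1,AW2} determined the order of the prefactor and the third order term, and found that both depend on whether the channel is singular. Our $\kappa$ extends their dichotomy to Markov chains. A random coding approximation that covers all regimes for memoryless channels is given in \cite{SMG}.

With memory, the closest result after \cite{HW} that we know is the normal approximation of Gavalakis and Kontoyiannis \cite[Theorem 6.2]{GK}. It concerns side-information known at both terminals, and it assumes that $Y$ is itself Markov. The dispersion of the Gilbert--Elliott channel was found in \cite{PPV11}. Exponents for conditional guesswork are studied in \cite{Ari,Li,GMT}, and limit theorems for hidden Markov models under positivity assumptions in \cite{Han}.

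Our proofs use ideas from the theory of matrix products. Feng and Lau \cite{FL} used almost multiplicativity to study the pressure of a fixed irreducible family of non-negative matrices. Guivarc'h and Le Page \cite{GL} and Hautec{\oe}ur \cite{Hau} proved spectral gaps for tilted transfer operators under irreducibility and contraction hypotheses, and we use their normalization by an eigenfunction. Kaijser \cite{Kai} obtained ergodicity of the filter from a subrectangular product, which need not exist.

We reveal the first and last states to the decoder, which changes the message size by a bounded factor. We then show that a form of Kaijser's condition always holds for a filter started at a known state (Lemma~\ref{lem:word}). This step is close in spirit to Yoo's decomposition of factor codes \cite{Yoo}.

\subsection{Organization of Paper}

Section~\ref{sec:info} introduces the information measures and the basic estimates. Sections~\ref{sec:source} and~\ref{sec:channel} treat source and channel coding. The longer proofs are in the Appendix.

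\subsection{Notations}

The alphabets $\cX,\cY$ are finite, and $d=|\cX|$. The chain has state space $\cZ\subset\cX\times\cY$ and an arbitrary initial distribution. We write $W(z,z')$ for the probability of moving from $z$ to $z'$, and $y(z)$ for the second component of $z$. The matrix $W$ is irreducible and aperiodic, and we fix $\ell$ such that $\omega:=\min_{z,z'}W^\ell(z,z')>0$.

For $\rho>-1$ we put $q=1+\rho$ and $\alpha=1/q$. The parameter $\rho$ ranges over a compact interval $K\subset(-1,\infty)$. Constants $c,C>0$ and $\gamma\in(0,1)$ depend only on $W$ and $K$, and may change from line to line. The relation $a\asymp b$ means $cb\le a\le Cb$. Estimates with such constants are asserted for $n\ge n_0(W,K)$. Logarithms are natural, and $\Phi$ is the standard normal distribution function.

\section{Information Measures}\label{sec:info}

\subsection{Single-Shot Setting}

Arimoto's conditional R\'enyi entropy $H^\uparrow_\alpha$ is given by
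\[
\rho H^\uparrow_\alpha(X^n|Y^n)=\Lambda_n(\rho):=\log\sum_{y^n}\Big(\sum_{x^n}P_{X^nY^n}(x^n,y^n)^\alpha\Big)^q .
\]
For each $y^n$, list $\cX^n$ in order of decreasing conditional probability, with ties broken by a fixed rule. The \emph{rank} $G_n$ is the position of $X^n$ in the list for $Y^n$. Ar{\i}kan \cite{Ari} proved that, for $\rho\ge0$,
\begin{equation}\label{eq:arikan}
(1+n\log d)^{-\rho}e^{\Lambda_n(\rho)}\le\E G_n^\rho\le e^{\Lambda_n(\rho)}.
\end{equation}

\subsection{Information Measures for a Transition Matrix}

A \emph{path} is a sequence $\pi=(z_0,\dots,z_n)$ with $W(\pi):=\prod_{i=1}^nW(z_{i-1},z_i)>0$. Its \emph{label} is the word $y(z_1)\cdots y(z_n)$. For $w=y_1\cdots y_n$, define
\[
T_y(z,z'):=W(z,z')^\alpha\,\mathbf 1[y(z')=y],\qquad T_w:=T_{y_1}\cdots T_{y_n},
\]
\[
B_n(z,z'):=\sum_{w\in\cY^n}T_w(z,z')^q,\qquad b_n(z):=\sum_{z'}B_n(z,z').
\]
Let $r(B)$ denote the Perron--Frobenius eigenvalue of $B$. The next two lemmas are proved in Appendix~\ref{app:mult}.

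\begin{lemma}\label{lem:mult}
The limit $\Lambda(\rho):=\lim_m\frac1m\log r(B_m)$ exists, and $m\Lambda(\rho)-\log r(B_m)$ lies between $0$ and $\rho\log d$. Put $\Delta(\rho):=|\rho|(\ell+3)\log d-\log\omega$. For all $n\ge1$,
\[
|\log b_n(z)-n\Lambda(\rho)|\le\Delta(\rho),\qquad|\Lambda_n(\rho)-(n-1)\Lambda(\rho)|\le\Delta(\rho).
\]
\end{lemma}

Thus $\Lambda(\rho)/\rho$ is the rate of $H^\uparrow_\alpha(X^n|Y^n)$. Under Assumption 2 it equals the quantity $H_\alpha^{\uparrow,W}(X|Y)$ of \cite{HW}.

\begin{lemma}\label{lem:compute}
Fix $W$ and $\rho$. An interval of length $(|\rho|\log d+q)/m$ that contains $\Lambda(\rho)$ can be found with $O(m^{2d+1})$ elementary operations on real numbers and one eigenvalue computation of size $|\cZ|$.
\end{lemma}

\begin{definition}
The matrix $W$ is \emph{singular} if any two paths with the same first state, last state and label have the same probability. We put $\kappa=0$ if $W$ is singular, and $\kappa=1$ otherwise.
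\end{definition}

For a memoryless source, singularity means that each $P_{X|Y}(\cdot|y)$ is uniform on its support. In general it can be tested on the graph of pairs $(z,\tilde z)$ with $y(z)=y(\tilde z)$ and edge weights $\log W(z,z')-\log W(\tilde z,\tilde z')$. It holds exactly when all cycles in the strongly connected component of the diagonal have weight zero.

\begin{theorem}\label{thm:Lambda}
The function $\Lambda$ is continuously differentiable on $(-1,\infty)$, with $\Lambda'\ge0$, and is twice differentiable at $0$. Moreover,
\[
H:=\Lambda'(0)=\lim_n\tfrac1nH(X^n|Y^n),\qquad V:=\Lambda''(0)=\lim_n\tfrac1n\Var\log P_{X^n|Y^n}(X^n|Y^n).
\]
If $\kappa=1$, then $V>0$. If $V>0$, then $\Lambda'$ is strictly increasing, and in particular $H>0$.
\end{theorem}
\begin{proof}See Appendix~\ref{app:normal}.\end{proof}

\subsection{Information Measures for a Markov Chain}

Fix a state $z$, and let $P$ be the law of the $n$-step path $\pi$ from $z$. Let $U=(w,z_n)$ consist of the label and the last state. Let $\tilde G=\tilde G_n$ be the rank of $\pi$ among the paths with the same $U$. Define
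\[
Q(\pi):=\frac{T_w(z,z_n)^\rho\,W(\pi)^\alpha}{b_n(z)},\qquad S:=-\log Q(\pi|U)=\log T_w(z,z_n)-\alpha\log W(\pi).
\]
Then $Q$ is a probability distribution, and it orders the paths with a given $U$ as $P$ does. Hence $\tilde G\le e^S$. Direct substitution gives
\begin{equation}\label{eq:tilt}
P(\pi)=b_n(z)\,e^{-\rho S}\,Q(\pi).
\end{equation}

When $z$ is drawn from the initial distribution, $\tilde G_{n-1}$ has the law of the rank of $X^n$ given $(Y^n,X_1,X_n)$. Extra side-information can only improve the best list of a given size. Conversely, the lists for the $d^2$ values of $(X_1,X_n)$ can be merged. Therefore, for every real $M>0$,
\begin{equation}\label{eq:pin}
\Pr\{\tilde G_{n-1}>M\}\le\Pr\{G_n>M\}\le\Pr\{\tilde G_{n-1}>M/d^2\}.
\end{equation}

\begin{lemma}\label{lem:normal}
There is a continuous function $\sigma^2(\rho)\ge0$ with $\sigma^2(0)=V$ such that
\[
\E_QS=n\Lambda'(\rho)+O(1),\qquad\Var_QS=n\sigma^2(\rho)+O(1),
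\]
uniformly for $\rho\in K$. If $V>0$, then $\sigma^2(\rho)>0$ for all $\rho>-1$, and
\begin{equation}\label{eq:BE}
\sup_u\big|Q\{S\le n\Lambda'(\rho)+u\sigma(\rho)\sqrt n\}-\Phi(u)\big|\le C/\sqrt n .
\end{equation}
\end{lemma}
\begin{proof}See Appendix~\ref{app:normal}.\end{proof}

The next lemma shows that $\log\tilde G$ is close to $\hat S:=S-\frac\kappa2\log n$.

\begin{lemma}\label{lem:rank}
Suppose that $V>0$.
\begin{enumerate}
\item[(a)] Outside an event $\cE$ with $Q(\cE)\le Ce^{-cn}$, we have $\tilde G\le Ce^{\hat S}$.
\item[(b)] For all real $a$ and $M>0$, we have $Q\{a\le\hat S<a+1,\ \tilde G\le M\}\le CMe^{-a}/\sqrt n$.
\item[(c)] There are constants $L,L_0$ such that every interval $I$ of length $L$ that lies within $4\sqrt n$ of $n\Lambda'(\rho)$ satisfies
\[
Q\{\hat S\in I,\ |\log\tilde G-\hat S|\le L_0\}\ge\frac1{3\sqrt n}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix~\ref{app:rank}.\end{proof}

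These lemmas determine the tails of the rank. Put
\[
\Theta_n(\rho,M):=n^{-\kappa\rho/2}M^{-\rho}e^{n\Lambda(\rho)}.
\]

\begin{theorem}\label{thm:tails}
Suppose that $V>0$. For $\rho\in K$ and real $M$ with $|\log M-n\Lambda'(\rho)|\le\frac12\sqrt n$,
\begin{align}
\Pr\{G_n>M\}&\asymp\frac{\Theta_n(\rho,M)}{1+\rho\sqrt n}&&(\rho\ge0),\label{eq:up}\\
\Pr\{G_n\le M\}&\asymp\frac{\Theta_n(\rho,M)}{1+|\rho|\sqrt n}&&(\rho\le0),\label{eq:low}\\
\E\min\{1,G_n/M\}&\asymp\frac{\Theta_n(\rho,M)}{1+\rho(1-\rho)\sqrt n}&&(0\le\rho\le1).\label{eq:rcu}
\end{align}
The three upper bounds hold for all $M>0$. Furthermore, for all $M>0$, both $\Pr\{G_n>M\}$ and $\E\min\{1,G_n/M\}$ equal
\begin{equation}\label{eq:clt}
\Phi\Big(\frac{nH-\frac\kappa2\log n-\log M}{\sqrt{nV}}\Big)+O(1/\sqrt n),
\end{equation}
uniformly in $M$. If instead $V=0$, the sequence $\log G_n-nH$ is tight.
\end{theorem}
\begin{proof}See Appendix~\ref{app:tails}.\end{proof}

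\section{Source Coding with Full Side-Information}\label{sec:source}

\subsection{Problem Formulation}

An encoder maps $X^n$ into $\{1,\dots,M\}$, and a decoder estimates $X^n$ from this value and $Y^n$. Let $\Ps(M)$ be the least error probability. A random encoder is \emph{two-universal} if any two distinct sequences collide with probability at most $1/M$. Following \cite{HW}, let $\bPs(M)$ be the supremum, over two-universal encoders, of the mean error probability under optimal decoding. Let $M(n,\varepsilon)$ and $\bar M(n,\varepsilon)$ be the least $M$ with $\Ps(M)\le\varepsilon$ and $\bPs(M)\le\varepsilon$, respectively.

\subsection{Single-Shot Bounds}

The following bounds are standard; see, for example, \cite{Gal,CEK}.

\begin{lemma}\label{lem:shot}
We have
\[
\Pr\{G_n>M\}\le\Ps(M)\le\bPs(M)\le\E\min\{1,G_n/M\}\le\frac{\bPs(M)}{1-e^{-1}}+\frac1M .
\]
\end{lemma}
\begin{proof}
For each $y^n$ the decoder has at most $M$ outputs, which gives the first inequality. The second is immediate. An optimal decoder outputs the element of least rank in the received bin, so the union bound gives the third. For independent uniform binning, the conditional error probability is
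\[
1-(1-1/M)^{G_n-1}\ge(1-e^{-1})\min\{1,(G_n-1)/M\},
\]
which gives the last.
\end{proof}

\subsection{Finite-Length Bounds for a Markov Source}

Write $\Lambda_n^\pm(\rho):=(n-1)\Lambda(\rho)\pm\Delta(\rho)$. The next two theorems hold for every $n\ge1$.

\begin{theorem}[Direct]\label{thm:direct}
We have
\[
-\log\bPs(M)\ge\sup_{0\le\rho\le1}\big[\rho\log M-\Lambda_n^+(\rho)\big].
\]
\end{theorem}
\begin{proof}
Use $\min\{1,G_n/M\}\le(G_n/M)^\rho$ in Lemma~\ref{lem:shot}, and then \eqref{eq:arikan} and Lemma~\ref{lem:mult}.
\end{proof}

\begin{theorem}[Converse]\label{thm:converse}
Let $0\le\rho_0<\rho_1<\rho_2$, and suppose that
\[
\Gamma:=(1+n\log d)^{-\rho_1}e^{\Lambda_n^-(\rho_1)}-M^{\rho_1-\rho_0}e^{\Lambda_n^+(\rho_0)}>0 .
\]
Then
\[
-\log\Ps(M)\le\frac{\rho_1\Lambda_n^+(\rho_2)-\rho_2\log\Gamma}{\rho_2-\rho_1}.
\]
\end{theorem}
\begin{proof}
Splitting at $G_n=M$ and using H\"older's inequality gives
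\[
\E G_n^{\rho_1}\le M^{\rho_1-\rho_0}\,\E G_n^{\rho_0}+(\E G_n^{\rho_2})^{\rho_1/\rho_2}\Pr\{G_n>M\}^{1-\rho_1/\rho_2}.
\]
Now apply \eqref{eq:arikan} and Lemmas~\ref{lem:mult} and~\ref{lem:shot}.
\end{proof}

\begin{remark}
Both bounds remain valid when $\Lambda$ is replaced by the appropriate endpoint from Lemma~\ref{lem:compute}. For a fixed accuracy per symbol, their cost is thus independent of $n$.

They are also asymptotically optimal when $V>0$. For $\log M=n\Lambda'(\rho_0)+O(1)$, strict convexity makes the first term of $\Gamma$ dominant. As $\rho_1,\rho_2\downarrow\rho_0$, the exponent in Theorem~\ref{thm:converse} tends to $\rho_0\Lambda'(\rho_0)-\Lambda(\rho_0)$, which matches Theorem~\ref{thm:direct} for $\rho_0\le1$. For $\log M=n(H+\epsilon_n)$ with $\epsilon_n\downarrow0$ and $n\epsilon_n^2\to\infty$, take $\rho_j=(1+js)\epsilon_n/V$, and let $s\downarrow0$ after $n\to\infty$. Both bounds then give $(1+o(1))\,n\epsilon_n^2/(2V)$.
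\end{remark}

\subsection{Second and Third Order}

\begin{theorem}\label{thm:third}
For every irreducible aperiodic $W$ and every $\varepsilon\in(0,1)$, both $\log M(n,\varepsilon)$ and $\log\bar M(n,\varepsilon)$ equal
\[
nH+\sqrt{nV}\,\Phi^{-1}(1-\varepsilon)-\frac\kappa2\log n+O(1),
\]
where the remainder depends only on $W$ and $\varepsilon$.
\end{theorem}
\begin{proof}
If $V>0$, Lemma~\ref{lem:shot} shows that $\Ps(M)$ and $\bPs(M)$ both satisfy \eqref{eq:clt}, and we invert this relation. If $V=0$, then $\kappa=0$, and the claim follows from Lemma~\ref{lem:shot} and the tightness of $\log G_n-nH$.
\end{proof}

\subsection{Moderate and Large Deviation}

Let $\Rcr:=\Lambda'(1)$ be the critical rate.

\begin{theorem}[Exact order]\label{thm:main}
Suppose that $V>0$, fix $\delta\in(0,1)$, and put $R=\frac1n\log M$. The following estimates hold with constants that depend only on $W$ and $\delta$.
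\begin{enumerate}
\item If $R=\Lambda'(\rho)$ with $0\le\rho\le1-\delta$, then
\[
\Ps(M)\asymp\bPs(M)\asymp\frac{\Theta_n(\rho,M)}{1+\rho\sqrt n}.
\]
\item If $R=\Lambda'(\rho)$ with $-1+\delta\le\rho\le0$, then
\[
1-\Ps(M)\asymp1-\bPs(M)\asymp\frac{\Theta_n(\rho,M)}{1+|\rho|\sqrt n}.
\]
\item For every $R\ge H$, with $\rho\in[0,1]$ defined by $\Lambda'(\rho)=\min\{R,\Rcr\}$,
\[
\bPs(M)\asymp\frac{\Theta_n(\rho,M)}{1+\rho(1-\rho)\sqrt n}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Statement 1 follows from Lemma~\ref{lem:shot}, \eqref{eq:up} and \eqref{eq:rcu}. Statement 2 follows from \eqref{eq:low}, because Lemma~\ref{lem:shot} gives
\begin{equation}\label{eq:correct}
\tfrac12\Pr\{G_n\le M/2\}\le1-\bPs(M)\le1-\Ps(M)\le\Pr\{G_n\le M\}.
\end{equation}

For Statement 3, note that $M\,\E\min\{1,G_n/M\}=\E\min\{M,G_n\}$ is non-decreasing in $M$. This extends the lower bound in \eqref{eq:rcu}, with $\rho=1$, to all $R>\Rcr$. It also gives $\E\min\{M,G_n\}\ge ce^{nH}$ for $R\ge H$. Since $H>0$, the term $1/M$ in Lemma~\ref{lem:shot} is negligible, and $\bPs(M)\asymp\E\min\{1,G_n/M\}$.
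\end{proof}

\begin{corollary}\label{cor}
Suppose that $V>0$. For $M=\lceil e^{nR}\rceil$,
\begin{align*}
\lim_n-\tfrac1n\log\Ps(M)&=\max_{0\le\rho\le1}[\rho R-\Lambda(\rho)]&&(H\le R\le\Rcr),\\
\lim_n-\tfrac1n\log(1-\Ps(M))&=\sup_{-1<\rho\le0}[\rho R-\Lambda(\rho)]&&(0<R<H).
\end{align*}
If $\log M=n(H+\epsilon_n)$ with $\epsilon_n\downarrow0$ and $n\epsilon_n^2\to\infty$, then $-\log\Ps(M)\sim n\epsilon_n^2/(2V)$.
\end{corollary}
\begin{proof}
The first limit follows from Lemma~\ref{lem:shot}, \eqref{eq:up} and \eqref{eq:rcu}. The last claim follows from Statement 1 and $\Lambda'(\rho)=H+V\rho+o(\rho)$.

The second limit follows from \eqref{eq:correct} and \eqref{eq:low} when $R$ is a value of $\Lambda'$. Otherwise $R<\Lambda'(\rho)$ for all $\rho$. The upper bound in \eqref{eq:low} still shows that the exponent is at least the supremum. Since $\Pr\{G_n\le k\}/k$ is non-increasing in the integer $k$, comparison with the rate $\Lambda'(\rho)$ shows that the exponent is at most
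\[
\rho R-\Lambda(\rho)+(1+\rho)(\Lambda'(\rho)-R).
\]
Now let $\rho\to-1$.
\end{proof}

\begin{example}
Let $X$ be a binary chain that changes state with probability $p$. Let $Y$ be its output through a BSC with crossover probability $p'$, where $0<p,p'<1/2$. Assumption 1 fails. The two-step paths from $(0,0)$ to $(0,0)$ through $(0,0)$ and through $(1,0)$ have the same label. Their probabilities are $(1-p)^2(1-p')^2$ and $p^2p'(1-p')$, which differ. Hence $\kappa=1$ and $V>0$. The third order term is $-\frac12\log n$, and for fixed $\rho\in(0,1)$ the prefactor in \eqref{eq:intro} has order $n^{-(1+\rho)/2}$.
\end{example}

\section{Channel Coding}\label{sec:channel}

\subsection{Problem Formulation}

Let $\cX$ be a finite abelian group. The \emph{conditional additive channel} of \cite{HW} maps the input $a^n$ to $(a^n+X^n,Y^n)$, where the noise $(X^n,Y^n)$ is our Markov chain and is independent of the input. Let $\Pc(M)$ be the least average error probability with $M$ messages. Let $M_{\mathrm c}(n,\varepsilon)$ be the largest $M$ with $\Pc(M)\le\varepsilon$. Put $N:=d^n/M$.

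\subsection{Single-Shot Bounds}

The following are forms of the sphere-packing and random coding union bounds \cite{PPV10}.

\begin{lemma}\label{lem:chshot}
We have $\Pr\{G_n>\lceil N\rceil\}\le\Pc(M)\le\E\min\{1,G_n/N\}$ and $1-\Pc(M)\le N$.
\end{lemma}
\begin{proof}
Fix $y^n$. Let $f(k)$ be the conditional probability of the $k$ most likely noise sequences, interpolated linearly. The function $f$ is concave, and the decoding sets have average size $N$. So the conditional probability of correct decoding is at most $f(N)\le\min\{N,f(\lceil N\rceil)\}$.

For the upper bound on $\Pc(M)$, draw the codewords independently and uniformly, and decode to the one whose implied noise has least rank. Each wrong codeword has rank at most $G_n$ with conditional probability $G_n/d^n$. The union bound completes the proof.
\end{proof}

\subsection{Finite-Length and Asymptotic Results}

\begin{theorem}\label{thm:channel}
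Theorems~\ref{thm:direct} and~\ref{thm:converse} hold for $\Pc(M)$, with $M$ in the bounds replaced by $N$ and $\lceil N\rceil$, respectively. For every $\varepsilon\in(0,1)$,
\[
\log M_{\mathrm c}(n,\varepsilon)=n(\log d-H)+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+\frac\kappa2\log n+O(1).
\]
If $V>0$ and $\frac1n\log N=\Lambda'(\rho)$ with $|\rho|\le1-\delta$, then
\[
\frac{\Theta_n(\rho,N)}{1+|\rho|\sqrt n}\asymp\begin{cases}\Pc(M),&\rho\ge0,\\1-\Pc(M),&\rho\le0.\end{cases}
\]
\end{theorem}
\begin{proof}
Repeat the proofs in Section~\ref{sec:source} with Lemma~\ref{lem:chshot} in place of Lemma~\ref{lem:shot}. For $N\ge1$ we have $\lceil N\rceil\le2N$, and Theorem~\ref{thm:tails} allows bounded changes of $\log N$. The bound $1-\Pc(M)\le N$ covers $N<1$, which matters only when $H=0$.
\end{proof}

\section{Discussion and Conclusion}

For every ergodic Markov pair, we have determined the optimal coding length up to $O(1)$. For $V>0$ we have also determined the order of the optimal error probability below the critical rate.

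Three questions remain. First, above the critical rate we determine the order of $\bPs$ but not of $\Ps$ or $\Pc$. That range contains the open problem of the reliability function of the BSC at low rates. At the critical rate itself, our bounds on $\Ps$ have the same exponent but differ by a factor of order $\sqrt n$. Second, unlike the constants in Theorems~\ref{thm:direct} and~\ref{thm:converse}, those in Theorem~\ref{thm:main} are not made explicit. Third, we allow $Y$ to be hidden but require the pair $(X,Y)$ to be Markov. We do not treat pairs that are only functions of a Markov chain.

\appendix

\subsection{Proofs of Lemmas \ref{lem:mult} and \ref{lem:compute}}\label{app:mult}

For at most $d$ non-negative numbers $a_i$, the quantity $(\sum a_i)^q$ lies between $\sum a_i^q$ and $d^\rho\sum a_i^q$. The sum $T_{ww'}(z,z'')=\sum_{z'}T_w(z,z')T_{w'}(z',z'')$ has at most $d$ non-zero terms. Hence
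\begin{equation}\label{eq:quasi}
B_{n+m}\text{ lies entrywise between }B_nB_m\text{ and }d^\rho B_nB_m .
\end{equation}
With the maximum row sum norm, $\log\|B_n\|+|\rho|\log d$ is subadditive, so $\Lambda=\lim\frac1n\log\|B_n\|$ exists. Compare $B_{mk}$ with $B_m^k$ by \eqref{eq:quasi} and let $k\to\infty$. This shows that $m\Lambda-\log r(B_m)$ lies between $0$ and $\rho\log d$.

Put $j=\min\{n,\ell\}$ and $b_0=1$. Since $B_1=W$, the vector $b_n$ lies between $W^jb_{n-j}$ and $d^{\rho j}W^jb_{n-j}$. Thus $\max b_n/\min b_n\le d^{|\rho|\ell}/\omega$. As $\min b_n\le r(B_n)\le\max b_n$, we obtain
\[
|\log b_n(z)-n\Lambda|\le|\rho|(\ell+1)\log d-\log\omega .
\]
Finally, split the inner sum in $\Lambda_n$ according to $(x_1,x_n)$. This places $e^{\Lambda_n}$ between $\sum_zP_{Z_1}(z)b_{n-1}(z)$ and $d^{2\rho}$ times that sum. Lemma~\ref{lem:mult} follows.

For Lemma~\ref{lem:compute}, let $e_z$ be the unit row vector at $z$. Compute $e_zT_w$ for $w\in\cY^m$ one letter at a time, and after each step round every non-zero entry up to an integer power of $e^{1/m}$. The result lies between $e_zT_w$ and $e\cdot e_zT_w$. Each vector that occurs has at most $d$ non-zero entries, all with logarithm $O(m)$. So only $O(m^{2d})$ vectors occur. At each of the $m$ steps, record the number of words that lead to each vector. This produces a matrix $\hat B$ with $B_m\le\hat B\le e^qB_m$, and Lemma~\ref{lem:mult} gives the interval. \qed

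\subsection{The Tilted Filter}\label{app:filter}

For $A\subset\cZ$ and a word $w$, let $Aw$ be the set of last states of paths that start in $A$ and have label $w$. Let $\cA$ be the family of non-empty sets of the form $\{z\}w$, where $w$ may be empty. If $A\in\cA$ and $Aw\ne\emptyset$, then $Aw\in\cA$. Fix a member $A_*=\{z_*\}w_*$ of $\cA$ that is maximal under inclusion, and fix $a_*\in A_*$.

\begin{lemma}\label{lem:word}
There is an integer $m_0$ with the following property. For every $A\in\cA$ and $a\in A$, there is a word $u=u(A,a)$ of length $m_0$ such that $\{a\}u=A_*$ and $\{b\}u\in\{\emptyset,A_*\}$ for all $b\in A$.
\end{lemma}
\begin{proof}
For $b\in\cZ$, let $v_b$ be the label of an $\ell$-step path from $b$ to $z_*$, followed by $w_*$. Then $\{b\}v_b\supset A_*$. By maximality,
\[
A'v_b=\{b\}v_b=A_*\quad\text{whenever }b\in A'\in\cA .
\]
Start with $u=v_a$, so that $Au=\{a\}u=A_*$. Suppose that $\{b\}u\notin\{\emptyset,A_*\}$ for some $b\in A$. Choose $b'\in\{b\}u\subset A_*$ and replace $u$ by $uv_{b'}$. Now $\{b\}u=A_*$. Since $A_*v_{b'}=A_*$, every set that was already $\emptyset$ or $A_*$ is unchanged. The process stops after at most $|\cZ|$ steps. Appending copies of $v_{a_*}$ makes the length exactly $m_0=(|\cZ|+1)(\ell+|w_*|)$.
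\end{proof}

For a non-negative row vector $v$, put $h_n(v):=e^{-n\Lambda}\sum_{w\in\cY^n}\|vT_w\|_1^q$. We have $\|vT_w\|_1^q\asymp\sum_{z,z'}v(z)^qT_w(z,z')^q$, so Lemma~\ref{lem:mult} gives $h_n(v)\asymp\|v\|_1^q$. Let $h(v)$ be the value of a fixed Banach limit on the sequence $(h_n(v))_n$. Then $h$ is monotone and homogeneous of degree $q$, and
\[
h(v)\asymp\|v\|_1^q,\qquad\sum_yh(vT_y)=e^\Lambda h(v).
\]

Let $\Omega$ be the set of probability vectors whose support belongs to $\cA$. For $\xi\in\Omega$ with support $A$, and for $Aw\neq\emptyset$, define
\[
\xi\cdot w:=\frac{\xi T_w}{\|\xi T_w\|_1},\qquad p(w|\xi):=\frac{h(\xi T_w)}{e^{|w|\Lambda}h(\xi)},\qquad\beta_w^\xi(z,z'):=\frac{\xi(z)T_w(z,z')}{(\xi T_w)(z')},
\]
where $z\in A$ and $z'\in Aw$. Words with $Aw=\emptyset$ are omitted from all sums. Then $p(\cdot|\xi)$ is a probability distribution on each $\cY^n$, and every column of $\beta_w^\xi$ sums to one. Also,
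\[
p(ww'|\xi)=p(w|\xi)\,p(w'|\xi\cdot w),\qquad\beta^\xi_{ww'}=\beta_w^\xi\,\beta_{w'}^{\xi\cdot w}.
\]

We write $\osc$ for the supremum minus the infimum. For $\xi,\xi'$ with the same support, let $D(\xi,\xi'):=\osc\log(\xi/\xi')$ be the Hilbert metric. We have $a\xi'\le\xi\le b\xi'$ with $a\le1\le b$ and $\log(b/a)=D(\xi,\xi')$. Monotonicity and homogeneity then give, for every word $w$ and all non-zero entries,
\begin{equation}\label{eq:dist}
\Big|\log\frac{p(w|\xi)}{p(w|\xi')}\Big|\le qD(\xi,\xi'),\qquad\Big|\log\frac{\beta_w^\xi(z,z')}{\beta_w^{\xi'}(z,z')}\Big|\le D(\xi,\xi').
\end{equation}

Let $\tau(A,w)$ be the supremum, over $\xi$ with support $A$, of the largest total variation distance between two columns of $\beta_w^\xi$. This is Dobrushin's coefficient. Thus $\tau(A,ww')\le\tau(A,w)\tau(Aw,w')$, and $\beta_w^\xi$ contracts the $\ell_1$ norm of real vectors with sum zero by the factor $\tau(A,w)$. Moreover,
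\begin{equation}\label{eq:contract}
D(\xi\cdot w,\xi'\cdot w)\le\tau(A,w)D(\xi,\xi').
\end{equation}
To see this, let $g=\log(\xi'/\xi)$ and $\xi_t=\xi e^{tg}$ for $0\le t\le1$. The derivative of $\log(\xi_tT_w)(z')$ in $t$ is $\sum_z\beta_w^{\xi_t}(z,z')g(z)$. Its oscillation in $z'$ is at most $\tau(A,w)\osc g$, and integration gives \eqref{eq:contract}.

Let $u=u(A,a)$. The non-zero rows of $T_u$ indexed by $A$ all have support $A_*$. The ratio of any two of their non-zero entries is at least a constant $\eta>0$. If $A'$ is the set of these rows, then $\beta_u^\xi(z,z')\ge\eta\,\xi(z)/\xi(A')$ for $z\in A'$ and $z'\in A_*$. Hence
\begin{equation}\label{eq:reset}
\tau(A,u)\le1-\eta,\qquad\xi\cdot u\in\Omega_*,\qquad p(u|\xi)\ge c\,\xi(a)^q .
\end{equation}
Here $\Omega_*$ is the set of $\zeta\in\Omega$ with support $A_*$ and all non-zero entries at least $\eta/|\cZ|$. It has bounded $D$-diameter.

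Let $u_\xi$ be the word $u(A,a)$ for a largest coordinate $a$ of $\xi$. Then $p(u_\xi|\xi)\ge c$. Applying \eqref{eq:reset} to successive blocks of length $m_0$ gives
\begin{equation}\label{eq:forget}
\sum_{w\in\cY^n}p(w|\xi)\,\tau(A,w)\le C\gamma^n\qquad(\xi\in\Omega,\ n\ge0).
\end{equation}

Finally, let $\pi=(z_0,\dots,z_n)$ be a path from $z$ with label $w=y_1\cdots y_n$, and let $\xi_k=e_z\cdot y_1\cdots y_k$. The following product telescopes:
\begin{equation}\label{eq:backward}
\prod_{k=1}^n\beta_{y_k}^{\xi_{k-1}}(z_{k-1},z_k)=\frac{W(\pi)^\alpha}{T_w(z,z_n)}=Q(\pi|U)=e^{-S}.
\end{equation}
So, given $U$, the path under $Q$ is a backward Markov chain with kernels $\beta$. The $Q$-probability of the label $w$ is $\sum_{z'}T_w(z,z')^q/b_n(z)\asymp p(w|e_z)$.

\subsection{Spectral Gap}\label{app:gap}

Consider functions $F:\Omega\to\mathbb C^{\cZ}$ such that $F(\xi)$ vanishes outside the support of $\xi$. Put
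\[
\|F\|_\infty:=\sup_\xi\|F(\xi)\|_1,\qquad[F]:=\sup\frac{\|F(\xi)-F(\xi')\|_1}{D(\xi,\xi')},\qquad\|F\|:=\|F\|_\infty+[F].
\]
The second supremum is over distinct pairs with the same support. Let $\mathcal B$ be the Banach space of those $F$ with $\|F\|<\infty$. We use the same norms for scalar functions $f$, and write $\bar F(\xi):=\sum_zF(\xi)(z)$. Define
\[
\cL F(\xi):=\sum_yp(y|\xi)\,\beta_y^\xi F(\xi\cdot y),\qquad\cP f(\xi):=\sum_yp(y|\xi)f(\xi\cdot y).
\]
Then $\overline{\cL F}=\cP\bar F$. The $n$th powers are given by the same formulas with $w\in\cY^n$ in place of $y$.

\begin{lemma}\label{lem:gap}
There are a positive linear functional $\nu$ with $\nu(1)=1$ and an element $\iota_*\in\mathcal B$ with $\bar\iota_*=1$ such that $\Pi F:=\nu(\bar F)\iota_*$ satisfies $\Pi\cL=\cL\Pi=\Pi$ and
\[
\|\cL^n-\Pi\|\le C\gamma^n\qquad(n\ge0).
\]
\end{lemma}
\begin{proof}
It suffices to treat real functions.

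\emph{Step 1: Lipschitz bounds.} Two probability vectors whose ratios lie in $[e^{-t},e^t]$ are at $\ell_1$ distance at most $2t$. Hence \eqref{eq:dist}, \eqref{eq:contract} and \eqref{eq:forget} give
\begin{equation}\label{eq:LY}
[\cL^nF]\le C\gamma^n[F]+2(q+1)\|F\|_\infty,\qquad[\cP^nf]\le C\gamma^n[f]+2q\osc f .
\end{equation}
Since $\|\cL^nF\|_\infty\le\|F\|_\infty$, the norms $\|\cL^n\|$ are bounded.

\emph{Step 2: convergence of $\cP^n$.} We use a coupling argument of the type in \cite{HMS}. Let $u_*=u(A_*,a_*)$ and $n=(k+1)m_0$. For any $\xi,\xi'\in\Omega$, the words $u_\xi u_*^k$ and $u_{\xi'}u_*^k$ have probability at least $\epsilon_k:=c^{k+1}$ from $\xi$ and $\xi'$, respectively. By \eqref{eq:reset} and \eqref{eq:contract}, they lead to points of $\Omega_*$ at distance at most $C(1-\eta)^k$. Therefore
\[
\osc\cP^nf\le(1-\epsilon_k)\osc f+\epsilon_kC(1-\eta)^k[f].
\]
Fix $k$ so large that $8qC(1-\eta)^k\le\frac12$ here and $C\gamma^n\le\frac12$ in \eqref{eq:LY}. Then $\cP^n$ contracts the seminorm $\max\{\osc f,[f]/(8q)\}$ by the factor $\max\{3/4,1-\epsilon_k/2\}$. The intervals $[\inf\cP^jf,\sup\cP^jf]$ are nested, so they shrink to a point $\nu(f)$. The functional $\nu$ is linear and positive, $\nu\cP=\nu$, and
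\[
\|\cP^jf-\nu(f)\|\le C\gamma^j\|f\|.
\]

\emph{Step 3: the case $\bar F=0$.} Here \eqref{eq:forget} gives $\|\cL^nF\|_\infty\le C\gamma^n\|F\|_\infty$. Applying \eqref{eq:LY} to $\cL^{\lfloor n/2\rfloor}F$ gives $\|\cL^nF\|\le C\gamma^n\|F\|$, with a larger $\gamma<1$.

\emph{Step 4: the general case.} Let $\iota(\xi):=\xi$, which belongs to $\mathcal B$. The function $\cL\iota-\iota$ has sum zero. By Step 3, $\cL^n\iota$ converges to a fixed point $\iota_*$ of $\cL$ with $\bar\iota_*=1$ and $\|\iota_*\|\le C$. After subtracting $\Pi F$ from $F$, we may assume that $\nu(\bar F)=0$. Write
\[
\cL^jF=(\cP^j\bar F)\,\iota+F_0,\qquad j=\lfloor n/2\rfloor .
\]
The first term has norm at most $C\gamma^j\|F\|$ by Step 2. The second has sum zero and norm at most $C\|F\|$. Apply $\cL^{n-j}$, and use Step 1 for the first term and Step 3 for the second.
\end{proof}

\begin{lemma}\label{lem:power}
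There is a constant $s_0>0$ such that, for complex $|s|<s_0$,
\[
\E_Qe^{sS}=\exp\big(n\varphi(s)+\varphi_n(s)\big).
\]
Here $\varphi$ and $\varphi_n$ are analytic, vanish at $0$, and are bounded by $C$. The function $\varphi$ depends on $\rho$ but not on $z$.
\end{lemma}
\begin{proof}
We follow the spectral method of Nagaev and Guivarc'h; see \cite{HH}. Define $\cL_s$ as $\cL$, with each non-zero entry $\beta$ of $\beta_y^\xi$ replaced by $\beta^{1-s}$. With $t=-\log\beta\ge0$, we have $\beta^{1-s}=\sum_js^j\,t^je^{-t}/j!$. The functions $t^je^{-t}/j!$ and their derivatives are bounded by $1$. By \eqref{eq:dist} and \eqref{eq:contract}, $\cL_s$ is therefore a power series in $s$ whose coefficients have operator norm at most $C$.

Let $F_*(\xi)(z'):=\xi(z')^q/h(\xi)$. Its non-zero entries are bounded and have Lipschitz logarithms, so $\|F_*\|\le C$. Also $\bar F_*\asymp1$. By \eqref{eq:backward} and the homogeneity of $h$,
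\[
a_n(s):=\cL_s^nF_*(e_z)(z)=\sum_\pi\frac{T_w(z,z_n)^q}{e^{n\Lambda}h(e_z)}\,e^{-(1-s)S}=\frac{b_n(z)}{e^{n\Lambda}h(e_z)}\,\E_Qe^{sS}.
\]
Thus $\E_Qe^{sS}=a_n(s)/a_n(0)$.

By Lemma~\ref{lem:gap}, for $|\lambda|>\gamma$ and $\lambda\ne1$,
\[
(\lambda-\cL)^{-1}=\frac{\Pi}{\lambda-1}+\sum_{j\ge0}\lambda^{-j-1}(\cL^j-\Pi).
\]
Put $\gamma_1=(1+\gamma)/2$. This resolvent has norm at most $C$ outside the two open discs $|\lambda|<\gamma_1$ and $|\lambda-1|<(1-\gamma_1)/2$. Since $\|\cL_s-\cL\|\le C|s|$, a Neumann series gives the same bound for $\cL_s$ when $|s|<s_0$. Integration around the two circles yields
\[
\cL_s^n=\mu(s)^n\Pi_s+O(\gamma_1^n).
\]
Here $\mu$ and $\Pi_s$ are analytic, $\mu(0)=1$, and $|\mu(s)-1|<(1-\gamma_1)/2$. The projection $\Pi_s$ has rank one because $\|\Pi_s-\Pi\|\le C|s|$. All constants are uniform for $\rho\in K$.

Now $\Pi F_*(e_z)(z)=\nu(\bar F_*)\asymp1$. After decreasing $s_0$, the ratio $a_n(s)/\mu(s)^n$ stays within $\nu(\bar F_*)/2$ of $\nu(\bar F_*)$ for $n\ge n_0$. Taking logarithms proves the lemma with $\varphi=\log\mu$.
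\end{proof}

\subsection{Anti-Concentration}

\begin{lemma}\label{lem:anti}
Suppose that $\kappa=1$. There is an event $\cE$ determined by $U$, with $Q(\cE)\le Ce^{-cn}$, outside which
\[
\sup_aQ\{a\le S\le a+1\mid U\}\le C/\sqrt n .
\]
\end{lemma}
\begin{proof}
Let $\pi^0,\pi^1$ be paths from a state $a_0$ to a state $a_1$, with the same label $w_0$ and with $W(\pi^0)\ne W(\pi^1)$. Let $w_1$ be the label of a path from $a_*$ to $a_0$, and put $v:=w_1w_0\,u(\{a_1\},a_1)$. For every $z'\in A_*$ there is a path from $a_*$ to $z'$ that has label $v$ and follows $\pi^0$ on the segment $w_0$. In particular $A_*v\supset A_*$, so $A_*v=A_*$ by maximality.

Divide time into blocks of length $m_0+|v|$. Call a block \emph{good} if its label is $u_\xi v$, where $\xi$ is the filter at the start of the block. By \eqref{eq:reset}, under $p(\cdot|e_z)$ each block is good with probability at least $c$, given the earlier blocks. Let $\cE$ be the event that fewer than $c_1n$ blocks are good, for a small constant $c_1>0$. Chernoff's bound and the comparison after \eqref{eq:backward} give $Q(\cE)\le Ce^{-cn}$.

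Fix a value of $U$ outside $\cE$. Call a good block \emph{active} if the path follows $\pi^0$ or $\pi^1$ on its segment $w_0$. In a good block, the filter $\zeta$ at the start of $v$ lies in $\Omega_*$, and the last state $z'$ lies in $A_*$. Condition on the path from $z'$ onwards. By \eqref{eq:backward}, the path $\pi'$ from $a_*$ to $z'$ described above is taken with probability
\[
\zeta(a_*)W(\pi')^\alpha/(\zeta T_v)(z')\ge c .
\]
Reading the blocks backwards and using Chernoff's bound again, we find that at least $c_2n$ blocks are active, except with conditional probability $Ce^{-cn}$.

Now condition also on the set of active blocks and on all states outside the interiors of their segments $w_0$. Since $Q(\pi|U)$ is proportional to $W(\pi)^\alpha$, the choices between $\pi^0$ and $\pi^1$ are independent, with odds $e^{t}$, where $t=\alpha\log(W(\pi^1)/W(\pi^0))$. Thus $S$ equals a constant minus $t$ times a binomial variable. We have $|t|\asymp1$. With at least $c_2n$ trials, each value of the binomial variable has probability at most $C/\sqrt n$. The lemma follows.
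\end{proof}

\subsection{Proofs of Theorem \ref{thm:Lambda} and Lemma \ref{lem:normal}}\label{app:normal}

\emph{Moments.} Lemma~\ref{lem:power} and Cauchy's estimates give
\[
\E_QS=n\varphi'(0)+O(1),\qquad\Var_QS=n\sigma^2(\rho)+O(1),\qquad\sigma^2(\rho):=\varphi''(0),
\]
uniformly on $K$. As uniform limits of continuous functions, $\varphi'(0)$ and $\sigma^2$ are continuous in $\rho$. Differentiating $\psi_n(\rho):=\log b_n(z)$ gives
\[
\psi_n'=\E_QS,\qquad\psi_n''=\Var_Q\big(\E_Q[S|U]\big)+\alpha\,\E_Q\Var_Q(S|U).
\]
Since $\psi_n/n\to\Lambda$, the function $\Lambda$ is continuously differentiable with $\Lambda'=\varphi'(0)$. As $S\ge0$, we have $\Lambda'\ge0$. Also, for $\rho_1<\rho_2$,
\begin{equation}\label{eq:curv}
\int_{\rho_1}^{\rho_2}\min\{1,\alpha\}\,\sigma^2\,d\rho\le\Lambda'(\rho_2)-\Lambda'(\rho_1)\le\int_{\rho_1}^{\rho_2}\max\{1,\alpha\}\,\sigma^2\,d\rho .
\end{equation}
Hence $\Lambda''(0)=\sigma^2(0)$.

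At $\rho=0$ we have $Q=P$. The variable $-\log P_{X^n|Y^n}(X^n|Y^n)$ is the sum of $S$, for $n-1$ steps from $Z_1$, and $-\log P(X_1,X_n|Y^n)$. The latter has a second moment bounded in terms of $d$. This identifies $H$ and $V$ as the stated limits.

\emph{Positivity of the variance.} If $\kappa=1$, Lemma~\ref{lem:anti} shows that every unit interval has probability at most $C/\sqrt n$ for $S$. Hence $\Var_QS\ge cn$, and $\sigma^2(\rho)>0$ for all $\rho$.

If $\kappa=0$, then $e^S$ is the number of paths with the given $U$, which does not depend on $\rho$. By \eqref{eq:tilt}, $\log\E_Qe^{sS}=\psi_n(\rho+s)-\psi_n(\rho)$. So $\Lambda(\rho+s)-\Lambda(\rho)=\varphi(s)$ for small real $s$, and $\Lambda$ is real analytic on $(-1,\infty)$.

Suppose that $\sigma^2(\rho)=0$ for some $\rho$. Then $S-n\Lambda'(\rho)$ has a bounded second moment. Its characteristic function therefore stays within $1/2$ of $1$ on a fixed interval around $t=0$. On that interval, its continuous logarithm
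\[
n\big(\varphi(it)-it\Lambda'(\rho)\big)+\varphi_n(it)
\]
is bounded in $n$. This forces $\varphi$ to be linear. Then $\Lambda$ is affine near $\rho$, and hence everywhere, so $V=0$.

Thus in both cases $V>0$ implies that $\sigma^2>0$ everywhere. By \eqref{eq:curv}, $\Lambda'$ is then strictly increasing.

\emph{Normal approximation.} Let $V>0$, so that $\sigma^2\asymp1$ on $K$. By Lemma~\ref{lem:power}, for a small constant $t_0$ and $|t|\le t_0$,
\[
\log\E_Qe^{it(S-n\Lambda'(\rho))}=-n\sigma^2t^2/2+O(n|t|^3+|t|).
\]
So the characteristic function differs from $e^{-n\sigma^2t^2/2}$ by at most $C(n|t|^3+|t|)e^{-n\sigma^2t^2/4}$. Esseen's smoothing inequality \cite[Sec.~XVI.3]{Fel} bounds the left side of \eqref{eq:BE} by
\[
C\int_{-t_0}^{t_0}(nt^2+1)e^{-n\sigma^2t^2/4}\,dt+\frac{C}{t_0\sqrt n}\le\frac{C}{\sqrt n}. \qquad\qed
\]

\subsection{Proof of Lemma \ref{lem:rank}}\label{app:rank}

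(a) For $\kappa=0$, use $\tilde G\le e^S$ and $\cE=\emptyset$. For $\kappa=1$, take $\cE$ from Lemma~\ref{lem:anti}. Outside $\cE$, a path with $S=a$ satisfies
\[
\tilde G\le\E_Q\big[e^S\mathbf 1[S\le a]\,\big|\,U\big]\le\sum_{j\ge0}e^{a-j}\frac{C}{\sqrt n}\le\frac{Ce^a}{\sqrt n}.
\]

(b) Given $U$, at most $M$ paths have $\tilde G\le M$, and each has conditional probability $e^{-S}$. For $\kappa=1$, this probability is at most $e^{-a}/\sqrt n$ on the event in question. For $\kappa=0$, it is at most $e^{-a}$. In that case $S$ is a function of $U$, and $Q\{a\le S<a+1\}\le C/\sqrt n$ by \eqref{eq:BE}.

(c) By \eqref{eq:BE}, $Q\{\hat S\in I\}\ge(cL-C)/\sqrt n$. Fix $L$ so that this is at least $1/\sqrt n$. Cover $I$ by unit intervals $[a,a+1)$ and apply (b) with $M=e^{a+1-L_0}$. This gives
\[
Q\{\hat S\in I,\ \log\tilde G<\hat S-L_0\}\le C(L+1)e^{-L_0}/\sqrt n .
\]
For large $L_0$ this is at most $1/(3\sqrt n)$. By (a), so is $Q\{\log\tilde G>\hat S+L_0\}$. \qed

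\subsection{Proof of Theorem \ref{thm:tails}}\label{app:tails}

Let $V>0$. Replacing $M$ by $M/d^2$, or $n$ by $n-1$, changes the right sides of \eqref{eq:up}--\eqref{eq:rcu} by bounded factors and changes \eqref{eq:clt} by $O(1/\sqrt n)$. By \eqref{eq:pin}, it therefore suffices to prove the estimates for $\tilde G$ with a fixed initial state. For the lower bounds we may assume that $|\log M-n\Lambda'(\rho)|\le\sqrt n$.

Put $J:=\hat S-\log M$. By \eqref{eq:tilt} and Lemma~\ref{lem:mult}, every non-negative function $f$ of the path satisfies
\begin{equation}\label{eq:change}
\E_Pf\asymp\Theta_n(\rho,M)\,\E_Q[e^{-\rho J}f].
\end{equation}
Let $\mathcal C$ be the event $|\log\tilde G-\hat S|\le L_0$. For $t\ge0$ in a bounded range and for either sign, we claim that
\begin{equation}\label{eq:two}
\E_Qe^{-t|J|}\le\frac{C}{1+t\sqrt n},\qquad\E_Q\big[e^{-t|J|};\ \pm J>L_0,\ \mathcal C\big]\ge\frac{c}{1+t\sqrt n}.
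\end{equation}
The first expectation is at most $1$. By \eqref{eq:BE}, it is also at most $Cn^{-1/2}\sum_{j\ge0}e^{-tj}\le C/(t\sqrt n)$, for every $M>0$. For the second, apply Lemma~\ref{lem:rank}(c) to $\lceil\min\{\sqrt n,1/t\}/L\rceil$ consecutive intervals of values of $J$, each of length $L$, that start at $\pm L_0$ and move away from $0$. On their union $t|J|\le C$.

\emph{Lower bounds.} On $\mathcal C\cap\{J>L_0\}$ we have $\tilde G>M$. On $\mathcal C\cap\{J<-L_0\}$ we have $e^{J-L_0}\le\tilde G/M\le1$. So \eqref{eq:change} and \eqref{eq:two} with $t=|\rho|$ give the lower bounds in \eqref{eq:up} and \eqref{eq:low}. For \eqref{eq:rcu}, use the first event with $t=\rho$ and the second with $t=1-\rho$, and note that $\min\{\rho,1-\rho\}\asymp\rho(1-\rho)$.

\emph{Upper bounds for $\rho\ge0$.} Outside $\cE$ we have $\tilde G/M\le Ce^J$. Hence, with $\rho\le1$ in the second inequality,
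\[
e^{-\rho J}\mathbf 1[\tilde G>M]\le Ce^{-\rho|J|},\qquad e^{-\rho J}\min\{1,\tilde G/M\}\le Ce^{-\min\{\rho,1-\rho\}|J|}.
\]
On $\cE$, both left sides are at most $e^{-\rho J}(\tilde G/M)^\rho\le n^{\rho/2}$, so $\cE$ contributes an exponentially small amount. The upper bounds in \eqref{eq:up} and \eqref{eq:rcu} follow from \eqref{eq:change} and \eqref{eq:two}.

\emph{Upper bound for $\rho\le0$.} The event $J<0$ is covered by \eqref{eq:two} with $t=|\rho|$. By Lemma~\ref{lem:rank}(b),
\begin{equation}\label{eq:over}
\E_Q\big[e^{|\rho|J};\ J\ge0,\ \tilde G\le M\big]\le\frac{C}{\sqrt n}\sum_{j\ge0}e^{-(1-|\rho|)j}\le\frac{C}{\sqrt n},
\end{equation}
because $K$ is bounded away from $-1$. This proves \eqref{eq:low}.

\emph{Normal approximation.} Take $\rho=0$, so that $Q=P$. By \eqref{eq:over} and Lemma~\ref{lem:rank}(a),
\[
P\{J\ge0\}-\frac{C}{\sqrt n}\le P\{\tilde G>M\}\le\E_P\min\{1,\tilde G/M\}\le P\{J\ge0\}+C\,\E_Pe^{-|J|}+P(\cE).
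\]
Now \eqref{eq:two} with $t=1$ and \eqref{eq:BE} give \eqref{eq:clt}.

Finally, let $V=0$. Then $\kappa=0$, so given $U$ the rank $\tilde G$ is uniform on $\{1,\dots,e^S\}$. By Lemma~\ref{lem:normal}, $S-nH$ has a bounded second moment. Hence $\log\tilde G-nH$ is tight, and by \eqref{eq:pin} so is $\log G_n-nH$. \qed

\end{document}
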